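\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\renewcommand{\hat}{\widehat}

\title[Continuity-Corrected Confidence Sets for the LATE]{Continuity-Corrected Confidence Sets for the Local Average Treatment Effect}
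\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study confidence sets for the local average treatment effect in completely randomized experiments. Aronow, Chang, and Lopatto (2024) showed that, under heterogeneous effects, inverting a studentized randomization test gives nominal coverage in the limit, provided kurtosis and correlation are bounded. We add $K$ times a continuity correction computed from the observed ranges. For every $K>1$, coverage is then at least nominal, with no remainder term, whenever no unit contributes more than a small fixed fraction of the standard error. This is false for every $K<1$. For large $K$, the outcomes may be arbitrary and only the individual effects need be restricted, and we determine exactly how large these can be at each critical value. The correction is asymptotically negligible on the original parameter space. We also find the sharp rate for the uncorrected set, and we treat regression adjustment with a growing number of covariates.
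\end{abstract}
\maketitle

\section{Introduction}

When subjects in an experiment do not comply with their assignments, the usual target of inference is the local average treatment effect (LATE), the mean effect among those whose take-up responds to assignment \citep{IA94}. \citet{IR05} obtained confidence sets for it by inverting a randomization test. Their sets are valid at every sample size and instrument strength if all units have the same treatment effect.

\citet{ACL}, henceforth ACL, showed that studentizing the test statistic adds a second guarantee. If effects are heterogeneous, the coverage is at least $1-\alpha-o(1)$, uniformly over populations that satisfy a kurtosis bound and a correlation bound. This guarantee is weaker than the first in two ways. It allows the coverage to be below $1-\alpha$ at every sample size, and it excludes outcomes that are sparse or heavy-tailed. We show below that the procedure does undercover in both respects.

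This paper shows that a continuity correction repairs both defects. The correction is half the sum, over the two arms, of the range of the adjusted outcomes divided by the size of the arm. For binary data this is the correction of \citet{Yates}. We multiply it by a constant $K$ and prove the following.
\begin{enumerate}[label=(\arabic*)]
\item For every $K>1$, the coverage is at least $1-\alpha$, with no error term, whenever each unit contributes at most a fixed fraction $M_0$ of the standard error. The class of such populations does not shrink with $n$, and it contains ACL's parameter space for all large $n$. No bound on moments, correlations, or instrument strength is assumed or used to construct the set.
\item No $K<1$ suffices. The worst-case undercoverage of ACL's set on its own parameter space is $O(n^{-1/2})$, and this rate cannot be improved.
\item For large $K$ and $n$, the coverage is at least $1-\alpha$ for arbitrary outcomes, provided no single complier's effect moves the estimand too far. For a balanced design at the $95\%$ level, it is enough that each complier's effect differ from the LATE by at most $0.28\,n$ standard errors of the difference in means. The exact threshold is $0.2867\ldots$, and beyond it no procedure that is asymptotically as tight as ACL's is valid.
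\end{enumerate}
On ACL's parameter space the corrected and uncorrected critical values agree to first order. One limitation should be stated at the outset. The constant $M_0$, and the bounds implicit in ``large $K$ and $n$,'' come from compactness arguments, and we do not give numerical values for them.

\subsection{Related Work}
The asymptotic validity of studentized permutation and randomization tests was developed by \citet{Janssen}, \citet{CR13}, and \citet{WD21}. \citet{LD17} and \citet{KPK} give design-based Anderson--Rubin sets with normal critical values. Berry--Esseen bounds were proved by \citet{Bloznelis} for the one-sample finite-population Student statistic, and by \citet{SD} for design-based estimators.

Finite-sample guarantees under heterogeneous effects have relied on knowing the support of the outcomes. For binary outcomes, \citet{RH15} construct exact intervals, and \citet{SDT} prove that Fisher's test is valid for the weak null in balanced designs. The latter authors show that this can fail for non-binary outcomes, and they ask for powerful and tractable tests in that case. \citet{Sandoval} and \citet{Freidling} use Hoeffding and Bernstein inequalities, which require known bounds on the outcomes and have leading constants larger than the normal quantile. For independent samples, intervals that are both valid in finite samples and first-order efficient were given by \citet{RW00} for a known range and by \citet{DGG} for a known kurtosis bound. Our construction takes no such bound as an input, but unlike theirs its guarantee starts at an unspecified sample size.

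The closest work on heavy tails is \citet{CKW}. They derive the limit law of the studentized statistic when a few units dominate, and they show that the Wald interval can then undercover badly. Their theorem also implies that this interval is asymptotically valid without a correlation bound when no unit dominates. The proof of Proposition~\ref{p:dominant} uses the same splitting into dominant units and a Gaussian remainder. Our lower bound hides outliers from the observer, an idea that goes back to \citet{BS56} and that \citet{CKW} use with one unit.

The proof of our main theorem combines classical tools: the integral representation of \citet{ER59}, the Edgeworth expansion for finite populations \citep{Robinson}, and Beurling's majorant \citep{Vaaler}. The half-span term for lattice sums is due to \citet{Esseen}, and the cancellation of skewness in two-sided tests is well known \citep{Hall}. The new point is that the observed ranges control the half-span term in every population, lattice or not, even though half of the potential outcomes are unobserved.

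\subsection{Organization}
Section~\ref{s:setup} describes the model. Section~\ref{s:main} states the results without covariates, and Section~\ref{s:adj} adds regression adjustment. Section~\ref{s:impl} discusses computation. All proofs are in the appendices.

\section{Basic Setup}\label{s:setup}

\subsection{Notation and Identification Assumptions}
There are $n$ units. If unit $i$ is assigned to arm $g\in\{0,1\}$, its take-up is $d_i(g)\in\{0,1\}$.

\begin{assumption}[Exclusion and Monotonicity]\label{a:iv}
The outcome of unit $i$ depends on its assignment only through its take-up $d$, and is written $y_i(d)$. We have $d_i(1)\ge d_i(0)$ for all $i$, and the set $\mathcal C=\{i:d_i(1)>d_i(0)\}$ of compliers is nonempty.
\end{assumption}

The LATE is $\bar\beta=|\mathcal C|^{-1}\sum_{i\in\mathcal C}(y_i(1)-y_i(0))$.

\subsection{Experimental Design and Statistical Framework}
We fix $\alpha\in(0,1)$ and $r\in(0,1/2]$ throughout.

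\begin{assumption}[Complete Randomization]\label{a:cr}
The assignment $Z\in\{0,1\}^n$ is uniform among vectors with $n_1$ ones and $n_0=n-n_1$ zeros, and $p=n_1/n$ lies in $[r,1-r]$.
\end{assumption}

We write $q=1-p$. The data are $Z_i$, $D_i=d_i(Z_i)$, and $Y_i=y_i(D_i)$, and only $Z$ is random. A \emph{model} is a population and a design satisfying Assumptions~\ref{a:iv} and~\ref{a:cr}. We let $G$ denote a standard normal variable, with density $\phi$ and upper tail $\Pb$, and we define $z$ by $2\Pb(z)=\alpha$.

\section{Confidence Sets Without Regression Adjustment}\label{s:main}

\subsection{Studentized Estimator}
For $\beta\in\R$ let $W_i=Y_i-\beta D_i$. Let $\bar W_g$ and $R_g$ be the mean and the range (maximum minus minimum) of the $W_i$ in arm $g$. Define
\[
\hat\tau(\beta)=\bar W_1-\bar W_0,\qquad
\hat\sigma^2(\beta)=\sum_{g}\frac1{n_g^2}\sum_{i:Z_i=g}(W_i-\bar W_g)^2,\qquad
\hat\kappa(\beta)=\frac12\Big(\frac{R_1}{n_1}+\frac{R_0}{n_0}\Big).
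\]
The studentized Anderson--Rubin statistic is $\Delta(\beta)=\hat\tau(\beta)/\hat\sigma(\beta)$. We use the conventions $0/0=0$ and $|t/0|=\infty$ for $t\ne0$. The quantity $\hat\kappa$ is the continuity correction.

\subsection{Critical Values and Confidence Sets}
Let $\Delta^*(\beta)$ be the statistic computed from the same $W_i$ and an independent copy $Z^*$ of $Z$. Write $\P^*$ for probability given $Z$, and let $\eta^*(\beta)$ be the smallest $\eta\in[0,\infty]$ with $\P^*(|\Delta^*(\beta)|\le\eta)\ge1-\alpha$. ACL's confidence set is
\[
I^*=\{\beta:|\Delta(\beta)|\le\eta^*(\beta)\}.
\]
For $K\ge0$ and $x\ge z$, we define
\begin{equation}\label{e:set}
I^{K,x}=I^*\cup\big\{\beta:|\hat\tau(\beta)|\le x\,\hat\sigma(\beta)+K\hat\kappa(\beta)\big\},\qquad I^K=I^{K,z}.
\end{equation}
These sets contain $I^*$, so they are valid at every sample size under constant effects.

\subsection{Theoretical Guarantees}
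Let $w_i(g)=y_i(d_i(g))-\bar\beta d_i(g)$ and $v_i(g)=w_i(g)-n^{-1}\sum_jw_j(g)$. Neyman's variance bound, and the contribution of unit $i$ in standard errors, are
\[
V=\frac1n\sum_i\Big(\frac{v_i(1)^2}{n_1}+\frac{v_i(0)^2}{n_0}\Big),\qquad
\mu_i=\max_g\frac{|v_i(g)|}{n_g\sqrt V}.
\]
Our results use three scale-free indices:
\begin{equation}\label{e:indices}
M=\max_i\mu_i,\qquad \Lambda=\sum_i\mu_i^3,\qquad H=\max_i\frac{|v_i(1)-v_i(0)|}{n\sqrt V}.
\end{equation}
If $V=0$, we set all three to zero. The difference $v_i(1)-v_i(0)$ equals $y_i(1)-y_i(0)-\bar\beta$ for compliers and is zero for other units. Thus $H$ measures effect heterogeneity, and it vanishes under constant effects. We always have $H\le M$ and $\Lambda\le M/r$.

ACL's parameter space $\Theta_n(\delta,r,A)$ consists of the models with $n$ units that satisfy two conditions. First, among compliers, the covariance of $w(1)$ and $w(0)$ is at least $-\delta$ times the product of their standard deviations. Second,
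\[
\Big(\frac1n\sum_iv_i(g)^4\Big)^{1/4}\le A\Big(\frac1{n-1}\sum_iv_i(g)^2\Big)^{1/2},\qquad g\in\{0,1\}.
\]
Their main theorem states that for $\delta<1$ the infimum of $\P(\bar\beta\in I^*)$ over $\Theta_n(\delta,r,A)$ is at least $1-\alpha-o(1)$. The second condition gives $\sum_i\mu_i^4=O(1/n)$. Hence $M=O(n^{-1/4})$ and $\Lambda=O(n^{-1/2})$ uniformly on this space.

\begin{theorem}\label{t:main}
For every $K>1$ there is $M_0=M_0(\alpha,r,K)>0$ such that
\[
\P\big(\bar\beta\in I^K\big)\ge1-\alpha\qquad\text{for every model with }M\le M_0.
\]
In particular, this inequality holds on all of $\Theta_n(\delta,r,A)$ once $n\ge n_*(\alpha,r,K,A)$, even if $\delta=1$.
\end{theorem}

Since $M_0$ does not depend on $n$, the theorem covers sequences of populations along which $\Delta(\bar\beta)$ is not asymptotically normal. The next result bounds the cost of the correction. When $\hat\sigma(\beta)>0$, put $u(\beta)=\hat\kappa(\beta)/\hat\sigma(\beta)$. The set $I^K$ then uses the critical value $\max\{\eta^*(\beta),z+Ku(\beta)\}$.

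\begin{proposition}\label{p:cost}
For all data and all $\beta$ with $\hat\sigma(\beta)>0$, we have $n^{-1/2}\le u(\beta)\le1$. There is $C=C(\alpha,r)$ such that $|\eta^*(\beta)-z|\le Cu(\beta)$ whenever $u(\beta)\le1/C$. Let $M(\beta)$ be defined like $M$, with $\beta$ in place of $\bar\beta$. Along any sequence of models and values of $\beta$ with $0<M(\beta)\to0$, we have $u(\beta)=O_p(M(\beta))$.
\end{proposition}

The two critical values therefore differ by $O_p(n^{-1/4})$ when the adjusted outcomes have bounded kurtosis, and by $O_p(n^{-1/2})$ when they are bounded after standardization. We next describe what happens if the correction is omitted or reduced.

\begin{theorem}\label{t:rate}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item There is $C=C(\alpha,r)$ such that $\P(\bar\beta\in I^*)\ge1-\alpha-C\Lambda$ for every model.
\item Let $0\le K<1$, $\delta\in(0,1)$, and $A>1$. There is $c>0$ such that, for infinitely many $n$, some model in $\Theta_n(\delta,r,A)$ has
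\[
\P(\bar\beta\in I^*)\le\P(\bar\beta\in I^K)\le1-\alpha-cn^{-1/2}.
\]
\item For $\alpha=0.05$, there is a sequence of balanced models with $n\to\infty$ and $H\to0$ along which $\limsup\P(\bar\beta\in I^*)\le119/128<0.93$.
\end{enumerate}
\end{theorem}

Part (i) strengthens ACL's theorem for their own procedure. Part (ii) shows that its rate and the range of $K$ in Theorem~\ref{t:main} are sharp, apart from the case $K=1$, which we leave open. Part (iii) shows that negligible heterogeneity can invalidate $I^*$ when a few outcomes dominate.

\subsection{Guarantees for Arbitrary Outcomes}
We now drop the restriction on $M$ and bound only $H$. For $h\ge0$ and integers $j,l\ge0$, let
\[
d_{jl}(h)=\frac{(j+l)h}{\sqrt{1-h^2(j/p+l/q)}},
\]
with $d_{jl}(h)=\infty$ if the radicand is not positive. This is the largest standardized bias that can be caused by $j$ outliers visible only under treatment and $l$ visible only under control. They are all unobserved with probability about $q^jp^l$. Let $x^*(h,p)\in[0,\infty]$ be the infimum of the $x\ge0$ such that
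\begin{equation}\label{e:star}
x>d_{jl}(h)\quad\text{and}\quad q^jp^l\,\P\big(|G+d_{jl}(h)|>x\big)<\alpha
\end{equation}
for each of the finitely many pairs $(j,l)\ne(0,0)$ with $q^jp^l\ge\alpha$.

\begin{theorem}\label{t:heavy}
Let $\mathcal P\subset[r,1-r]$ be compact, let $h\ge0$, and let $x\ge z$ satisfy $x>x^*(h,p)$ for all $p\in\mathcal P$. There are $K_*$ and $n_*$ such that
\[
\P\big(\bar\beta\in I^{K,x}\big)\ge1-\alpha
\]
for every $K\ge K_*$ and every model with $n\ge n_*$, $n_1/n\in\mathcal P$, and $H\le h$.
\end{theorem}

Since $q^jp^l\le1-r$, the choices $x=z$ and $\mathcal P=[r,1-r]$ are allowed for some $h=h(\alpha,r)>0$. Taking $K=\log n$ gives an explicit procedure to which the theorem applies for large $n$. Its cost is still negligible under bounded kurtosis.

The function $x^*$ is optimal. Fix a sequence of designs with $n_1/n\to p$. We say that confidence sets $J_n$, computed from the data, have \emph{asymptotic critical value at most $x$} if
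\[
\P\big(J_n\subset\{\beta:|\Delta(\beta)|\le x'\}\big)\to1
\]
for all $x'>x$, $\delta\in(0,1)$, and $A>0$, along every sequence in $\Theta_n(\delta,r,A)$ with $V>0$ in which all units comply. Under full compliance $u(\beta)$ does not depend on $\beta$. Proposition~\ref{p:cost} therefore shows that $I^*$ has this property with $x=z$, and that $I^{K,x}$ has it with the given $x$.

\begin{theorem}\label{t:lower}
Suppose that $\alpha$ is not of the form $q^jp^l$. If $J_n$ has asymptotic critical value at most $x$, where $0\le x<\max\{z,x^*(h,p)\}$, then
\[
\limsup_{n\to\infty}\ \inf_{\text{models with }H\le h}\P(\bar\beta\in J_n)<1-\alpha.
\]
\end{theorem}

\begin{remark}\label{r:numbers}
For $\alpha=0.05$ and $p=1/2$, we verify in Appendix~\ref{s:heavyproof} that
\[
\max\{z,x^*(h,1/2)\}=
\begin{cases}
z, & h\le h^*=z/\sqrt{16+8z^2}=0.2867\ldots,\\
4h/\sqrt{1-8h^2}, & h^*<h<8^{-1/2},\\
\infty, & h\ge8^{-1/2},
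\end{cases}
\]
and that $x^*(h,1/2)<z$ for $h<h^*$. Validity is thus free to first order below $h^*$, and has a known price up to $8^{-1/2}$. If $w(1)$ and $w(0)$ both have standard deviation $\sigma$, then $n\sqrt V=2\sigma\sqrt n$. The condition $H\le0.28$ then lets individual effects differ from the LATE by $0.56\,\sigma\sqrt n$.
\end{remark}

\section{Confidence Sets With Regression Adjustment}\label{s:adj}

\subsection{Studentized Estimators}
Suppose that unit $i$ has covariates $X_i\in\R^k$, with $\sum_iX_i=0$ and $\sum_iX_iX_i'$ invertible. Let $L$ be the largest leverage in the regression on $(1,X_i)$ over all $n$ units, and set
\[
\omega=\big((k+1)L\big)^{1/3}.
\]
Following \citet{Lin}, regress $W_i$ on $(1,X_i)$ in each arm, taking any least-squares solution if there are several. Let $\hat\tau_\adj(\beta)$ be the difference of the intercepts. Define $\hat\sigma_\adj(\beta)$ and $\hat\kappa_\adj(\beta)$ as before, with the fitted residuals in place of the $W_i$. Let $I^*_\adj$ be ACL's set, which inverts the randomization test based on $|\hat\tau_\adj/\hat\sigma_\adj|$. We define
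\[
I^{K,x}_\adj=I^*_\adj\cup\big\{\beta:|\hat\tau_\adj(\beta)|\le(x+\omega)\hat\sigma_\adj(\beta)+K\hat\kappa_\adj(\beta)\big\}.
\]

\subsection{Theoretical Guarantees}
Define $M_\adj$ and $H_\adj$ as in \eqref{e:indices}, taking $v_i(g)$ throughout to be the residual from the population regression of $w_i(g)$ on $(1,X_i)$.

\begin{theorem}\label{t:adj}
The following statements hold, with constants that do not depend on $k$.
\begin{enumerate}[label=(\roman*)]
\item For every $K>1$ there is $M_0>0$ such that $\P(\bar\beta\in I^{K,z}_\adj)\ge1-\alpha$ whenever $\max\{M_\adj,\omega\}\le M_0$.
\item Let $\mathcal P$, $h$, and $x$ be as in Theorem~\ref{t:heavy}. There are $K_*$ and $\omega_*>0$ such that $\P(\bar\beta\in I^{K,x}_\adj)\ge1-\alpha$ whenever $K\ge K_*$, $\omega\le\omega_*$, $n_1/n\in\mathcal P$, and $H_\adj\le h$.
\end{enumerate}
\end{theorem}

ACL assume a fixed $k$, bounded fourth moments, and a well-conditioned covariate matrix. These give $M_\adj=O(n^{-1/4})$ and $L=O(n^{-1/2})$, so (i) applies to their whole parameter space for large $n$. The product of dimension and maximal leverage also governs the asymptotic theory of \citet{LeiDing}.

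\section{Implementation}\label{s:impl}

Because $D_i$ is binary, the maximum and the minimum of $Y_i-\beta D_i$ in an arm are each piecewise linear in $\beta$ with at most one breakpoint. Hence $|\hat\tau|-K\hat\kappa$ is linear on each of at most six intervals. Since $\hat\sigma^2$ is quadratic, the second set in \eqref{e:set} is found in $O(n)$ operations by solving a linear and a quadratic inequality on each interval.

The proofs of Theorems~\ref{t:main} and~\ref{t:heavy} use only this second set. They remain true if $I^*$ is replaced by the Monte Carlo version that ACL's algorithms compute. Under full compliance, they show that Neyman's interval for the average treatment effect is valid once it is widened by $K\hat\kappa$ on each side.

\appendix

\section{Notations and Definitions}

The letter $C$ denotes a positive constant that may change between lines and depends only on parameters held fixed. We write $s\asymp t$ if $s/t$ lies between two such constants. We omit the index along sequences of models.

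If $V=0$, then $\hat\tau(\bar\beta)=0$ and $\bar\beta$ is always covered, so we assume $V>0$. Put
\[
a_i=\frac{v_i(1)}{n_1\sqrt V},\qquad b_i=\frac{v_i(0)}{n_0\sqrt V}.
\]
Then $\mu_i=\max\{|a_i|,|b_i|\}$ and
\begin{equation}\label{e:array}
\sum_ia_i=\sum_ib_i=0,\qquad \sum_i(pa_i^2+qb_i^2)=1,\qquad H=\max_i|pa_i-qb_i|.
\end{equation}
It follows that $1\le\sum_i\mu_i^2\le1/r$, and hence
\begin{equation}\label{e:norms}
n^{-1}\le\sum_i\mu_i^4\le\min\{M^2/r,\Lambda^{4/3}\}.
\end{equation}
For $c\in\R^n$ with mean $\bar c$, define
\[
T(c)=\sum_ic_i(Z_i-p),\qquad\sigma^2(c)=pq\sum_i(c_i-\bar c)^2,\qquad\gamma(c)=pq(q-p)\sum_i(c_i-\bar c)^3.
\]
None of these changes when $c$ is centered.

Let $S$, $\hat s$, and $\kappa$ be $\hat\tau(\bar\beta)$, $\hat\sigma(\bar\beta)$, and $\hat\kappa(\bar\beta)$ divided by $\sqrt V$. The vectors $w(1)$ and $w(0)$ have the same mean, so
\begin{gather*}
S=T(a+b),\qquad 2\kappa=\range\{a_i:Z_i=1\}+\range\{b_i:Z_i=0\},\\
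\hat s^2=1+U-N,\qquad U=\sum_i(a_i^2-b_i^2)(Z_i-p),\qquad N=\frac{T(a)^2}{n_1}+\frac{T(b)^2}{n_0}.
\end{gather*}
We also set
\[
\rho^2=\sigma^2(a+b)=1-\sum_i(pa_i-qb_i)^2\le1.
\]
All results below about $(S,\hat s,\kappa)$ use only \eqref{e:array} and Assumption~\ref{a:cr}.

\section{Useful Theorems}

\subsection{Sampling Without Replacement}
For every nonconstant $c\in\R^n$ and every $t>0$,
\begin{gather}
\Var T(c)=\frac n{n-1}\sigma^2(c)\le\|c\|_2^2,\label{e:var}\\
\P(|T(c)|>t)\le4\exp\big(-t^2/(2\|c\|_2^2)\big),\label{e:hoeffding}\\
\sup_y\big|\P(T(c)>y)-\Pb(y/\sigma(c))\big|\le C\sigma(c)^{-3}\sum_i|c_i-\bar c|^3.\label{e:be}
\end{gather}
The first is a direct calculation, and the third is the theorem of \citet{Hoglund}. For the second, the $Z_i$ are negatively associated \citep{JDP}, so Hoeffding's inequality holds for coefficients of one sign. Apply it at level $t/2$ to the positive and negative parts of $c$.

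\subsection{Beurling's Majorant}
There is a smooth function $F\ge\mathbf 1_{[0,\infty)}$ on $\R$, with limits $0$ and $1$ at $\mp\infty$ and with $F'$ integrable, such that
\begin{equation}\label{e:beurling}
\int\big(F-\mathbf 1_{[0,\infty)}\big)=\frac12,\qquad\int F'(s)e^{\ii ts}\,ds=0\quad\text{for }|t|\ge2\pi.
\end{equation}
One takes $F=(1+B)/2$, where $B$ is Beurling's function \citep[Sections 1--2]{Vaaler}.

\section{Proof of Theorem \ref{t:main}}

\subsection{Preliminary Results}
We first linearize the standard error.

\begin{lemma}\label{l:linear}
For $0<t\le1$,
\[
\P\big(|\hat s-1-U/2|>3t\big)\le C\exp\Big(-\frac t{C\sum_i\mu_i^4}\Big).
\]
Moreover, $\E(U^2+N)\le C\sum_i\mu_i^4$.
\end{lemma}

\begin{proof}
We have $|\sqrt{1+s}-1-s/2|\le s^2/2$ for $s\ge-1$. Hence $|\hat s-1-U/2|\le N/2+U^2+N^2$, which is at most $3t$ if $U^2\le t$ and $N\le t$. By \eqref{e:hoeffding}, $\P(U^2>t)\le4\exp(-t/(2\sum_i\mu_i^4))$ and $\P(N>t)\le8\exp(-nt/C)$. The first claim now follows from \eqref{e:norms}. The second follows from \eqref{e:var} and \eqref{e:norms}.
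\end{proof}

For $x\ge0$, define $c^\pm_i=\pm(a_i+b_i)-x(a_i^2-b_i^2)/2$, so that $T(c^\pm)=\pm S-xU/2$. Let $\chi=pq\sum_i(a_i+b_i)(a_i^2-b_i^2)$, which is $O(\Lambda)$. Expanding the square and the cube gives, for bounded $x$,
\begin{equation}\label{e:cumulants}
\sigma^2(c^\pm)=\rho^2\mp x\chi+O\Big(\sum_i\mu_i^4\Big),\qquad\gamma(c^\pm)=\pm\gamma(a+b)+O(M^2).
\end{equation}

The next lemma is a one-sided Edgeworth bound that needs no non-lattice condition.

\begin{lemma}\label{l:edgeworth}
Fix $\eps\in(0,1)$. Consider a sequence of designs, numbers $\ell\to0$, and vectors $c$ such that $\range(c)\le(1-\eps)\ell$ and $\sigma=\sigma(c)\asymp1$. Let $\gamma=\gamma(c)$. Then, uniformly in $y\in\R$,
\[
\P(T(c)\ge y)\le\Pb\Big(\frac y\sigma\Big)+\frac1\sigma\phi\Big(\frac y\sigma\Big)\Big[\frac\gamma{6\sigma^2}\Big(\frac{y^2}{\sigma^2}-1\Big)+\frac\ell2\Big]+o(\ell).
\]
\end{lemma}

\begin{proof}
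Center $c$. Then $|c_j|\le\ell$, so $n^{-1/2}\le C\ell$ and $|\gamma|\le C\ell$. Let
\[
f(t)=\E e^{\ii tT(c)},\qquad f_0(t)=e^{-\sigma^2t^2/2}(1-\ii\gamma t^3/6).
\]
We first prove that
\begin{equation}\label{e:fourier}
\int_{|t|\le2\pi/\ell}\frac{|f(t)-f_0(t)|}{|t|}\,dt=o(\ell).
\end{equation}
The law of $Z$ is that of independent Bernoulli$(p)$ variables conditioned on having sum $n_1$. Fourier inversion in this sum gives $f(t)=J(t)/J(0)$, where
\[
J(t)=\int_{|u|\le\pi\sqrt n}\prod_j\psi(s_j)\,du,\qquad s_j=tc_j+\frac u{\sqrt n},\qquad\psi(s)=pe^{\ii qs}+qe^{-\ii ps}.
\]
Note that $|\psi(s)|\le\exp(-2pq\sin^2(s/2))$ and $\sum_js_j^2=t^2\|c\|_2^2+u^2$. Put $\lambda=\log(1/\ell)$.

Suppose that $|t|\le\lambda$. Eventually all $|s_j|\le3\pi/2$, so the integrand is at most $e^{-u^2/C}$ in modulus. The region $|u|>\lambda$ therefore contributes $O(e^{-\lambda^2/C})$. For $|u|\le\lambda$ we have $\max_j|s_j|\le C\ell\lambda$, and so $\sum_j|s_j|^3\le C\ell\lambda^3$ and $\sum_js_j^4\le C\ell^2\lambda^4$. A Taylor expansion of $\log\psi$ gives
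\[
\prod_j\psi(s_j)=e^{-(\sigma^2t^2+pqu^2)/2}\Big(1-\frac\ii6pq(q-p)\sum_js_j^3+O(\ell^2\lambda^6)\Big).
\]
Because $\sum_jc_j=0$, the difference $\sum_js_j^3-t^3\sum_jc_j^3$ is odd in $u$. Integrating in $u$ yields $J(t)=\sqrt{2\pi/(pq)}\,f_0(t)+O(\ell^2\lambda^6)$, and thus $f(t)-f_0(t)=O(\ell^2\lambda^6)$. For $|t|\le\ell^2$ we use instead the bound $|f(t)-f_0(t)|\le C|t|$. The range $|t|\le\lambda$ therefore contributes $O(\ell^2\lambda^7)$ to \eqref{e:fourier}.

Suppose next that $\lambda<|t|\le2\pi/\ell$. Write $\sum_je^{\ii tc_j}=Re^{\ii\vartheta}$ with $0\le R\le n$, and let $\theta=\vartheta+u/\sqrt n$. Then
\[
2\sum_j\sin^2\frac{s_j}2=(n-R)+2R\sin^2\frac\theta2\ge\frac{n-R}2+\frac n2\sin^2\frac\theta2.
\]
Integrating over a full period of $\theta$ gives $|J(t)|\le Ce^{-pq(n-R)/2}$. Since $|t(c_j-c_k)|\le2\pi(1-\eps)$ for all $j$ and $k$,
\[
n-R\ge\frac{n^2-R^2}{2n}=\frac1{2n}\sum_{j,k}\big(1-\cos t(c_j-c_k)\big)\ge\frac{t^2}{Cn}\sum_{j,k}(c_j-c_k)^2\ge\frac{t^2}C.
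\]
Both $|f|$ and $|f_0|$ are thus at most $Ce^{-t^2/C}$ in this range, which contributes $O(e^{-\lambda^2/C})$. This proves \eqref{e:fourier}.

Let $\nu$ be the signed measure with Fourier transform $f_0$. Its density is $\sigma^{-1}\phi(\cdot/\sigma)+O(\ell)$ uniformly, and
\[
\nu[y,\infty)=\Pb\Big(\frac y\sigma\Big)+\frac\gamma{6\sigma^3}\Big(\frac{y^2}{\sigma^2}-1\Big)\phi\Big(\frac y\sigma\Big).
\]
Let $F_y(s)=F((s-y)/\ell)$, so that $\P(T(c)\ge y)\le\E F_y(T(c))$. The first identity in \eqref{e:beurling} and dominated convergence give, uniformly in $y$,
\[
\int F_y\,d\nu=\nu[y,\infty)+\frac\ell{2\sigma}\phi\Big(\frac y\sigma\Big)+o(\ell).
\]
The difference of the distribution functions of $T(c)$ and $\nu$ is bounded and integrable, and its Fourier transform has modulus $|f(t)-f_0(t)|/|t|$. The transform of $F_y'$ is bounded by $\|F'\|_1$ and vanishes for $|t|\ge2\pi/\ell$. Integration by parts, Parseval's identity, and \eqref{e:fourier} now give $\E F_y(T(c))-\int F_y\,d\nu=o(\ell)$.
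\end{proof}

\subsection{The Corrected Statistic}

\begin{proposition}\label{p:core}
Fix $K>1$. Consider a sequence of models with $M\to0$, numbers $x$ converging to a limit in $(0,\infty)$, and real numbers $e\to0$. Then eventually
\[
\P\big(|S|>x\hat s+K\kappa+e\big)\le2\Pb(x+e).
\]
\end{proposition}

\begin{proof}
It suffices to treat subsequences along which $\rho$ converges. If $\rho\to0$, then $S\to0$ and $\hat s\to1$ in probability, so the left side tends to zero. We therefore assume $\rho\asymp1$. Let $y=x+e$. By Lemma~\ref{l:linear} with $t=M^{3/2}$ and \eqref{e:norms}, the left side is at most
\begin{equation}\label{e:twotails}
\sum_\pm\P\big(T(c^\pm)\ge y+K\kappa-3xM^{3/2}\big)+o(M).
\end{equation}

We first bound $\kappa$ from below using boundedly many units. Fix $K'\in(1,K)$ and an integer $m$ with $K'(1-4(1-r)^m)>1$. Consider four sets of $m$ indices: those of the largest $a_i$, the smallest $a_i$, the largest $b_i$, and the smallest $b_i$. Let $\cE$ be their union. Let $a^+$ and $a^-$ be the $m$th largest and $m$th smallest entries of $a$, define $b^\pm$ likewise, and set
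\[
\ell_0=(a^+-a^-)+(b^+-b^-).
\]
Define $\kappa_\cE$ like $\kappa$, but using only the units in $\cE$, with the empty set given range zero. Then $\kappa_\cE$ is a function of $Z_\cE=(Z_i)_{i\in\cE}$, and $0\le\kappa_\cE\le\min\{\kappa,2M\}$. Put
\[
\ell=2K'\,\E\kappa_\cE.
\]

With probability at least $1-4(1-r)^m$, each of the first two sets contains a treated unit and each of the last two contains a control unit. On this event $2\kappa_\cE\ge\ell_0$. Hence $\ell_0\le(1-2\eps)\ell$ for a fixed $\eps>0$. Next, since $a$ and $b$ sum to zero, one of them has range at least $M$. Its two extreme units both fall in the corresponding arm with probability at least $r^2-o(1)$. Hence $\ell\asymp M$. It follows that eventually
\begin{equation}\label{e:range}
\range\{c_i^\pm:i\notin\cE\}\le\ell_0+xM^2\le(1-\eps)\ell.
\end{equation}

Now fix a sign, let $c$ be the centered version of $c^\pm$, and condition on $Z_\cE$. The units outside $\cE$ are completely randomized, with treated fraction $p'=p+O(1/n)$. We have
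\[
T(c)=\sum_{i\notin\cE}c_i(Z_i-p')+\xi,\qquad\xi=\E[T(c)\mid Z_\cE]=\sum_{i\in\cE}c_i(Z_i-p').
\]
Here $\xi=O(M)$ and $\E\xi=0$. Since $|\cE|\le4m$ and $1/n=O(M^2)$, the values of $\sigma^2$ and $\gamma$ for the sum over $i\notin\cE$ differ from those in \eqref{e:cumulants} by $O(M^2)$. By \eqref{e:range}, Lemma~\ref{l:edgeworth} applies to this sum, with $r/2$ in place of $r$. We use it at the threshold $y+K\kappa_\cE-\xi-3xM^{3/2}$ and expand to first order in $M$. The conditional probability of the event in \eqref{e:twotails} is then at most
\[
\Pb\Big(\frac y\rho\Big)+\frac1\rho\phi\Big(\frac y\rho\Big)\Big[\pm\Gamma+\frac\ell2-K\kappa_\cE+\xi\Big]+o(M),
\qquad
\Gamma=\frac{\gamma(a+b)}{6\rho^2}\Big(\frac{y^2}{\rho^2}-1\Big)-\frac{xy\chi}{2\rho^2}.
\]
The error is uniform over the at most $2^{4m}$ values of $Z_\cE$. Averaging over $Z_\cE$ removes $\xi$, and adding the two signs removes $\Gamma$. Thus \eqref{e:twotails} is at most
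\[
2\Pb\Big(\frac y\rho\Big)-\frac2\rho\phi\Big(\frac y\rho\Big)(K-K')\,\E\kappa_\cE+o(M).
\]
Since $\E\kappa_\cE\asymp M$ and $\rho\le1$, this is eventually at most $2\Pb(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If no $M_0$ works, there is a sequence of models with $M\to0$, each having $\P(\bar\beta\notin I^K)>\alpha$. But $\bar\beta\notin I^K$ implies $|S|>z\hat s+K\kappa$. This contradicts Proposition~\ref{p:core} with $x=z$ and $e=0$.
\end{proof}

\section{Proofs of Proposition \ref{p:cost} and Theorem \ref{t:rate}}

\subsection{Randomization Critical Values}

\begin{lemma}\label{l:be}
Fix $\rho_0>0$. If $\rho\ge\rho_0$ and $0\le x\le z+1$, then $|\P(|S|>x\hat s)-2\Pb(x/\rho)|\le C\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is small. Apply Lemma~\ref{l:linear} with $t=\Lambda$. Outside an event of probability $C\exp(-\Lambda^{-1/3}/C)\le C\Lambda$, the variable $\pm S-x\hat s$ is within $3x\Lambda$ of $T(c^\pm)-x$. We have $\sum_i|c_i^\pm|^3=O(\Lambda)$, and $\sigma^2(c^\pm)=\rho^2+O(\Lambda)$ by \eqref{e:cumulants}. Hence \eqref{e:be} gives $\P(\pm S>x\hat s)=\Pb(x/\rho)+O(\Lambda)$. These two events are disjoint.
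\end{proof}

Fix the data and a value of $\beta$ for which $W$ is not constant. Let $\bar W$ be its overall mean, and put
\[
Q=\sum_i(W_i-\bar W)^2,\qquad\hat\Lambda=Q^{-3/2}\sum_i|W_i-\bar W|^3.
\]
Under $\P^*$, the statistic $\Delta^*(\beta)$ has the law of $S/\hat s$ for the population $v_i(1)=v_i(0)=W_i-\bar W$. That population has $\rho=1$ and $\Lambda\le\hat\Lambda/r^3$. Lemma~\ref{l:be} therefore gives
\begin{equation}\label{e:quantile}
|\eta^*(\beta)-z|\le C\hat\Lambda\qquad\text{whenever }\hat\Lambda\le1/C.
\end{equation}
We will also use the bound $Q\ge(rn)^2\hat\sigma^2(\beta)$, which holds because $Q$ is at least the within-arm sum of squares.

\begin{proof}[Proof of Proposition \ref{p:cost}]
The sum of squared deviations in arm $g$ lies between $R_g^2/2$ and $n_gR_g^2/4$. This gives $\hat\kappa^2\le\hat\sigma^2\le n\hat\kappa^2$. If $Z_i=g$, then
\[
|W_i-\bar W|\le R_g+|\bar W_g-\bar W|\le2n\hat\kappa+\sqrt{Q/n_g}\le Cu\sqrt Q.
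\]
Thus $\hat\Lambda\le Cu$, and \eqref{e:quantile} gives the second claim. For the last claim, $\hat\sigma(\beta)$ and $\hat\kappa(\beta)$ do not change when either arm is shifted by a constant. So $u(\beta)=\kappa/\hat s$ for the array \eqref{e:array} built from $\beta$. Here $\kappa\le2M(\beta)$, and $\hat s\to1$ in probability by Lemma~\ref{l:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}(i)]
We may assume that $\Lambda$ is small. By Lemma~\ref{l:linear} and Markov's inequality, $\P(\hat s<1/2)\le C\Lambda$. Take $\beta=\bar\beta$. If $\hat s\ge1/2$, then $Q\ge r^2n^2V/4$. We also have
\[
\sum_i|W_i-\bar W|^3\le8\sum_i|v_i(Z_i)|^3\le8n^3V^{3/2}\Lambda.
\]
On this event, therefore, $\hat\Lambda\le C\Lambda$ and $\eta^*(\bar\beta)\ge z-C\Lambda\ge z/2$. Hence
\[
\P(\bar\beta\notin I^*)\le C\Lambda+\P\big(|S|>(z-C\Lambda)\hat s,\ \hat s\ge1/2\big).
\]
If $\rho^2\le\alpha z^2/32$, the last probability is at most $\P(|S|>z/4)\le32\rho^2/z^2\le\alpha$. Otherwise it is at most $\alpha+C\Lambda$, by Lemma~\ref{l:be} and $\rho\le1$.
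\end{proof}

\subsection{Undercoverage}
Both examples have a balanced design, full compliance, and $\bar\beta=0$. Write $s_i=2Z_i-1$, $s_i^*=2Z_i^*-1$, and $\xi_i=(-1)^{i+1}$. In a balanced design $\hat\tau(0)=(2/n)\sum_is_iY_i$ and $\hat\sigma^2(0)=4Q/n^2-\hat\tau(0)^2/n$, and the same formulas hold for $Z^*$. It follows that
\begin{equation}\label{e:pvalue}
0\notin I^*\quad\Longleftrightarrow\quad\P^*\Big(\Big|\sum_is_i^*Y_i\Big|\ge\Big|\sum_is_iY_i\Big|\Big)\le\alpha.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rate}(ii)]
Choose $t\in(1/4,1/2)$ and $\eps\in(0,1/2)$ with $K(1+\eps)/2<t$. Let $n=4m$. Set $y_i(1)=(1+\eps)\xi_i$ and $y_i(0)=(1-\eps)\xi_i$ for $i\le2$, and $y_i(1)=y_i(0)=\xi_i$ for $i>2$. The covariance is positive and both kurtoses tend to one, so the model lies in $\Theta_n(\delta,r,A)$ for large $n$.

Let $m+X$ be the number of treated units with $\xi_i=1$, and define $X^*$ from $Z^*$ in the same way. Then
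\[
\sum_is_iY_i=4X,\qquad\sum_is_i^*Y_i=4X^*+\eps(s_1^*s_1-s_2^*s_2).
\]
Put $\lambda=4/\sqrt n$. For $|j|\le C\sqrt n$, Stirling's formula gives
\[
\P(X=j)=\binom{2m}{m+j}^2\Big/\binom{4m}{2m}=\lambda\phi(\lambda j)\big(1+O(1/n)\big).
\]
Summing by the midpoint rule, $\P(|X|\ge j)=2\Pb(\lambda(j-1/2))+O(1/n)$ for $1\le j\le C\sqrt n$. The numbers $z/\lambda=z\sqrt m/2$ diverge and their increments tend to zero. So along a subsequence there are integers $j$ with $j-z/\lambda\to t$. For these,
\begin{equation}\label{e:excess}
\P(|X|\ge j)=\alpha+2\lambda\phi(z)\big(\tfrac12-t+o(1)\big),\qquad\P(|X|=j)=2\lambda\phi(z)\big(1+o(1)\big).
\end{equation}

Suppose that $|X|\ge j$. Given $X^*=j$ or $X^*=-j$, each value of $(s_1^*,s_2^*)$ has probability $1/4+o(1)$, and exactly one of them makes $|\sum_is_i^*Y_i|<4j$. The probability in \eqref{e:pvalue} is therefore at most $\alpha+2\lambda\phi(z)(1/4-t+o(1))$, which is less than $\alpha$. So $0\notin I^*$. Moreover,
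\[
\frac{\sqrt n}2|\hat\tau(0)|\ge z+\lambda(t+o(1)),\qquad\frac{\sqrt n}2\hat\sigma(0)\le1+O(1/n),\qquad\frac{\sqrt n}2\hat\kappa(0)\le\frac{\lambda(1+\eps)}2.
\]
By the choice of $\eps$, we get $0\notin I^K$ for large $n$. The claim follows from \eqref{e:excess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}(iii)]
Let $n$ be even. Set $y_i(1)=y_i(0)=1$ for $i\le8$, and $y_i(1)=-y_i(0)=\xi_i/n$ for $i>8$. Then $H=O(1/n)$ and
\[
\sum_is_iY_i=\sum_{i\le8}s_i,\qquad\sum_is_i^*Y_i=\sum_{i\le8}s_i^*+\frac1n\sum_{i>8}s_i^*s_i\xi_i.
\]
The last term is less than one in absolute value. With probability tending to one, $|\sum_{i>8}s_i\xi_i|\le n/2$. Given such a $Z$ and any $s_1^*,\dots,s_8^*$, the sum $\sum_{i>8}s_i^*s_i\xi_i$ has mean $O(1)$ and variance of order $n$. By \eqref{e:be}, it takes each sign with probability $1/2+o(1)$. If also $|\sum_{i\le8}s_i|\ge6$, the probability in \eqref{e:pvalue} is at most $(2+16/2)/256+o(1)<0.05$. Finally, $\P(|\sum_{i\le8}s_i|\ge6)\to18/256$.
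\end{proof}

\section{Proofs of Theorems \ref{t:heavy} and \ref{t:lower}}\label{s:heavyproof}

\subsection{Dominant Units}

\begin{proposition}\label{p:dominant}
Consider a sequence of models with $n\to\infty$, $n_1/n\to p$, $H\le h$, and $\liminf M>0$. Let $x>x^*(h,p)$. There are a subsequence and a finite $K$ such that, for all real numbers $e\to0$,
\[
\limsup\P\big(|S|>x\hat s+K\kappa+e\big)<\alpha.
\]
\end{proposition}

\begin{proof}
In this proof $p$ and $q$ denote the limiting fractions. Label the units so that $\mu_1\ge\mu_2\ge\cdots$. Pass to a subsequence along which $(a_i,b_i)\to(\bar a_i,\bar b_i)$ for every $i$. Call $i$ \emph{dominant} if its limit is nonzero. The dominant indices form a nonempty initial segment of the positive integers. For a dominant index $m$, define the event
\[
B_m=\{Z_i\bar a_i=(1-Z_i)\bar b_i=0\text{ for all }i\le m\}.
\]
The mean of the $a_i$ over the treated units is $O(n^{-1/2})$, by the Cauchy--Schwarz inequality. So $Z_i=1$ implies $2\kappa\ge|a_i|-O(n^{-1/2})$, and the analogous bound holds for control units. Hence, outside $B_m$, the variable $\kappa$ is eventually at least a constant $\eps_m>0$. Since $\E S^2\le2$,
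\[
\limsup\P\big(B_m^c,\ |S|>K\kappa+e\big)\le2/(K\eps_m)^2.
\]
We may take $K$ as large as we like. It therefore suffices to find $m$ such that
\begin{equation}\label{e:hidden}
\limsup\P\big(B_m,\ |S|>x\hat s+e\big)
\end{equation}
is bounded by a number less than $\alpha$ that does not depend on the sequence $e$.

We have $\P(B_m)\le(1-r)^m+o(1)$, which settles the case of infinitely many dominant indices. Otherwise, let $m$ be the last one, so that $\mu_{m+1}\to0$. If $\bar a_i\bar b_i\ne0$ for some $i\le m$, then $B_m$ is empty. In the remaining case, $j$ dominant units have $\bar b_i=0$ and the other $l=m-j$ have $\bar a_i=0$. Then $\P(B_m)\to q^jp^l$, and we may assume $q^jp^l\ge\alpha$. Since $x>x^*(h,p)$, condition \eqref{e:star} holds for $(j,l)$.

Define
\[
t=-\sum_{i\le m}(p\bar a_i-q\bar b_i),\qquad s^2=1-\sum_{i\le m}(p\bar a_i^2+q\bar b_i^2).
\]
The bound $H\le h$ gives $|t|\le(j+l)h$ and $s^2\ge1-h^2(j/p+l/q)$. Hence $s>0$ and $|t|/s\le d_{jl}(h)<x$.

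Given $B_m$, the units $i>m$ are completely randomized with treated fraction $p'\to p$. By \eqref{e:array},
\[
S=t+\sum_{i>m}(a_i+b_i)(Z_i-p')+o(1).
\]
Also, $1+U=\sum_i(Z_ia_i^2+(1-Z_i)b_i^2)$ has conditional mean $s^2+o(1)$ and conditional variance $O(\mu_{m+1}^2)$, while $N\to0$ in probability. So $\hat s\to s$ in probability given $B_m$. Since $pq(a_i+b_i)^2\le pa_i^2+qb_i^2$, the conditional variance of $S$ converges along a further subsequence to $\sigma^2s^2$ for some $\sigma\in[0,1]$. By \eqref{e:be}, or by Chebyshev's inequality if $\sigma=0$, the conditional law of $S/s$ converges to that of $\sigma G+t/s$.

For $|d|<x$, the probability $\P(|\sigma G+d|\ge x)$ is nondecreasing in $\sigma$, and at $\sigma=1$ it is nondecreasing in $|d|$. Thus \eqref{e:hidden} is at most $q^jp^l\,\P(|G+d_{jl}(h)|>x)$, which is less than $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:heavy}]
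The sets $I^{K,x}$ increase with $K$. If the theorem fails, then for every integer $K\ge2$ there is a model with $n\ge K$, $n_1/n\in\mathcal P$, $H\le h$, and $\P(|S|>x\hat s+K\kappa)>\alpha$. Pass to a subsequence along which $n_1/n$ and $M$ converge. If $M\to0$, this contradicts Proposition~\ref{p:core} with the constant $2$, because $x\ge z$. Otherwise it contradicts Proposition~\ref{p:dominant}.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem \ref{t:lower}]
After increasing $x$ slightly, we may assume that the inclusion defining the asymptotic critical value holds with $x'=x$. Let $\xi,\zeta\in\R^n$ be orthogonal vectors with mean zero whose entries are $\pm1$, apart from at most three zeros. For $\sigma\in(0,1]$, consider the full-compliance model $\theta_0$ with
\[
y_i(1)=\sigma\xi_i+\sqrt{(1-\sigma^2)p/q}\;\zeta_i,\qquad y_i(0)=\sigma\xi_i-\sqrt{(1-\sigma^2)q/p}\;\zeta_i.
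\]
Its outcomes are bounded, their variances have positive limits, and their correlation has a limit greater than $-1$. So for large $n$ it lies in $\Theta_n(\delta,r,A)$ for some $\delta<1$ and $A$. Its LATE is zero, its variance bound $V_0$ satisfies $nV_0\to1/(pq)$, and $\rho\to\sigma$. Under full compliance, $\hat\tau(\beta)=\hat\tau(0)-\beta$ and $\hat\sigma(\beta)=\hat\sigma(0)$. By \eqref{e:be} and Lemma~\ref{l:linear},
\begin{equation}\label{e:base}
\Delta\big(d\sqrt{V_0}\big)\to\sigma G-d\quad\text{in law under }\theta_0,
\end{equation}
for every fixed $d$. The same holds given the assignments of any fixed finite set of units.

If $x<z$, take $\sigma=1$ and $d=0$. Then $H=0$, and the limit superior of the coverage is at most $1-2\Pb(x)<1-\alpha$.

Suppose now that $z\le x<x^*(h,p)$. Then \eqref{e:star} fails at some number larger than $x$, for some pair $(j,l)\ne(0,0)$. This pair has $q^jp^l>\alpha$, by the hypothesis on $\alpha$. There are $\sigma\in(0,1]$ and $0<d<d_{jl}(h)$ with
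\begin{equation}\label{e:violate}
q^jp^l\,\P(|\sigma G-d|>x)>\alpha.
\end{equation}
Indeed, if $d_{jl}(h)>x$, take $d\in(x,d_{jl}(h))$ and $\sigma$ small. Otherwise the second inequality in \eqref{e:star} is the one that fails, which forces $d_{jl}(h)>0$. In that case take $\sigma=1$ and $d$ close to $d_{jl}(h)$.

Let $t=dn\sqrt{V_0}/(j+l)$, which is of order $\sqrt n$. Form $\theta_1$ from $\theta_0$ by adding $t$ to $y_i(1)$ for the first $j$ units and subtracting $t$ from $y_i(0)$ for the next $l$ units. The LATE of $\theta_1$ is $d\sqrt{V_0}$, and
\[
\frac V{V_0}\to1+\frac{d^2(j/p+l/q)}{(j+l)^2},\qquad H\to h'=\frac d{\sqrt{(j+l)^2+d^2(j/p+l/q)}}.
\]
Since $d_{jl}(h')=d<d_{jl}(h)$, we have $h'<h$. Hence $H\le h$ for large $n$.

Let $B$ be the event that the first $j$ units are controls and the next $l$ are treated, so that $\P(B)\to q^jp^l$. On $B$ the two models produce the same data. Therefore
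\[
\P_{\theta_1}\big(d\sqrt{V_0}\notin J_n\big)\ge\P_{\theta_0}\big(B,\ |\Delta(d\sqrt{V_0})|>x\big)-o(1).
\]
By \eqref{e:base} and \eqref{e:violate}, the right side has a limit greater than $\alpha$.
\end{proof}

\subsection{Calculations for Remark \ref{r:numbers}}
The relevant pairs have $m=j+l\le4$, and $d_{jl}(h)$ equals $d_m=mh/\sqrt{1-2mh^2}$, which increases with $m$. Thus $x^*\ge d_4$, and $d_4=\infty$ for $h\ge8^{-1/2}$. Let $h<8^{-1/2}$, $x\ge z$, and $x>d_4$. We check that $P_m=\P(|G+d_m|>x)$ is less than $0.05\cdot2^m$.

We have $P_4\le0.525$. The bounds $d_1<0.41$ and $d_2<1$ give $P_1<0.08$ and $P_2<0.18$. If $h\le0.32$, then $d_3<1.55$ and $P_3<0.35$. If $h>0.32$, then $x>d_4>3$ and $d_3<2.13$, so $P_3<0.2$. Hence \eqref{e:star} holds, and $\max\{z,x^*\}=\max\{z,d_4\}$. Since the inequalities in \eqref{e:star} are strict, $x^*<z$ whenever $d_4<z$, that is, whenever $h<h^*$.

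\section{Regression Adjustment}

\begin{proof}[Proof of Theorem \ref{t:adj}]
Let $u_i\in\R^{k+1}$ be the image of $(1,X_i)$ under a linear change of coordinates that makes $\sum_iu_iu_i'=I$. Then $\|u_i\|^2\le L$ and $\sum_i\|u_i\|^2=k+1$. We analyze the treated arm; the control arm is handled in the same way. Put $\Sigma=\sum_iZ_iu_iu_i'$. By \eqref{e:var}, applied to each entry,
\[
\E\|\Sigma-pI\|_F^2\le\sum_i\|u_i\|^4\le\omega^3.
\]
So with probability $1-O(\omega^3)$, the matrix $\Sigma$ is invertible and $\|\Sigma^{-1}\|\le2/r$. If all population residuals vanish, then $\hat\tau_\adj(\bar\beta)=0$ whenever the matrices of both arms are invertible, and the theorem follows.

Otherwise, build $V$, $a$, $b$, $S$, $\hat s$, and $\kappa$ from the population residuals. Then \eqref{e:array} holds and $\sum_iu_ia_i=0$. Let
\[
\xi=\sum_i(Z_i-p)u_ia_i,\qquad\zeta=\sum_i(Z_i-p)u_i.
\]
At $\beta=\bar\beta$, the fitted residuals in the treated arm, divided by $n_1\sqrt V$, are $a_i-u_i'\Sigma^{-1}\xi$. They sum to zero. Their Euclidean distance from the centered treated values of $a$ is therefore at most $(\xi'\Sigma^{-1}\xi)^{1/2}$. The fitted intercept is the average of the fitted function over all $n$ units. Its deviation from the mean of $w(1)$, divided by $\sqrt V$, is thus
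\[
p\sum_iu_i'\Sigma^{-1}\xi=\sum_iZ_ia_i-\zeta'\Sigma^{-1}\xi.
\]
Applying \eqref{e:hoeffding} to each coordinate and using Minkowski's inequality gives $\E\|\zeta\|^{16}\le C(k+1)^8$ and $\E\|\xi\|^{16}\le CL^8$. Hence $\E[(1+\|\zeta\|)^8\|\xi\|^8]\le C\omega^{12}$. By Markov's inequality, $(1+\|\zeta\|)\|\xi\|\le\omega^{5/4}$ with probability $1-O(\omega^2)$.

With probability $1-O(\omega^2)$, then, the statistics $\hat\tau_\adj(\bar\beta)$, $\hat\sigma_\adj(\bar\beta)$, and $\hat\kappa_\adj(\bar\beta)$, divided by $\sqrt V$, are within $C\omega^{5/4}$ of $S$, $\hat s$, and $\kappa$. For fixed $K$ and $x$, and for $\omega\le1$, we obtain
\begin{equation}\label{e:adj}
\P\big(\bar\beta\notin I^{K,x}_\adj\big)\le\P\big(|S|>(x+\omega)\hat s+K\kappa-C_K\omega^{5/4}\big)+C\omega^2.
\end{equation}

Suppose that $K>1$, $x\ge z$, $M_\adj\to0$, and $\omega\to0$. By Proposition~\ref{p:core}, the right side of \eqref{e:adj} is eventually at most $2\Pb(z+\omega-C_K\omega^{5/4})+C\omega^2$, which is eventually less than $\alpha$. This proves (i), as in the proof of Theorem~\ref{t:main}.

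If (ii) fails, there is a sequence of violating models with $K\to\infty$ and $\omega\to0$. Since $L\ge1/n$, we also have $n\to\infty$. Pass to a subsequence along which $n_1/n$ and $M_\adj$ converge. If $M_\adj\to0$, the previous paragraph with $K=2$ gives a contradiction. Otherwise we get one from \eqref{e:adj}, used with the fixed $K$ supplied by Proposition~\ref{p:dominant}.
\end{proof}

\end{document}
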